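# On the Distribution of Fekete Points on Smooth Non-Analytic Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Fekete points on Jordan curves that are smooth but need not be analytic. Suppose that the tangent has modulus of continuity $\omega$, dominated by some positive power, and put $M_n=n\omega(1/n)$. We show that the discrepancy of the points is $O(n^{-1}\log^2M_n)$, that their Lebesgue constant is $O(\log n+M_n)$, and that the Fekete polynomial has norm $O(M_n\operatorname{cap}^n)$. Whenever $M_n\to\infty$, we construct a curve on which all three orders are attained along subsequences. Thus the classical bounds for analytic curves hold on every curve of bounded curvature. On $C^{1,\alpha}$ curves with $\alpha<1$, the discrepancy bound $n^{-1}\log^2n$ of Blatt and Mhaskar is best possible, and the Lebesgue constant can be of order $n^{1-\alpha}$.

*2020 Mathematics Subject Classification:* 30C15; 31A15; 41A05

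## 1 Introduction

Let $\Gamma\subset\mathbb C$ be a Jordan curve with equilibrium measure $\mu$. A set $Z=\{z_1,\dots,z_n\}\subset\Gamma$ is a Fekete set if it maximizes
$$V(Z)=\prod_{j<k}|z_j-z_k|.$$
Put $P(z)=P_n(z)=\prod_k(z-z_k)$ and $\ell_j(z)=P(z)/((z-z_j)P'(z_j))$. We ask for the true order, as $n\to\infty$, of
$$D_n=\sup_{I}\Big|\frac{\#(Z\cap I)}{n}-\mu(I)\Big|,\qquad \Lambda_n=\max_{z\in\Gamma}\sum_{j}|\ell_j(z)|,\qquad \frac{\|P_n\|}{\operatorname{cap}(\Gamma)^n},$$
when $\Gamma$ has only finite smoothness. Here $I$ runs over subarcs and $\|\cdot\|$ is the maximum norm on $\Gamma$.

These quantities measure how well Fekete points serve their classical purposes. The discrepancy $D_n$ is the error in the electrostatic approximation of $\mu$, and hence of the exterior conformal map. The Lebesgue constant $\Lambda_n$ controls polynomial interpolation. The bound $\Lambda_n\le n$ is immediate from the definition, and it is a main reason for the use of Fekete points and their discrete variants in computation; see [4] for recent experiments. On the circle and on an interval [16], $\Lambda_n$ is of order $\log n$.

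Kleiner [9] proved $D_n=O(n^{-1/2}\log n)$ on smooth curves. For analytic curves, Pommerenke [14] found an asymptotic formula for the individual points, which gives $D_n=O(1/n)$. Korevaar and Kortram [10] extended this to curves of class $C^{3,\epsilon}$. Korevaar and Monterie [11] showed that $\|P_n\|=O(\operatorname{cap}(\Gamma)^n)$ on analytic curves.

For less regular curves, the best estimates come from the theory of simple zeros of polynomials, due to Blatt [5] and Totik [17]. Blatt and Mhaskar [6] obtained $D_n=O(n^{-1}\log^2 n)$ on $C^{1,\alpha}$ curves, and this was extended to quasiconformal curves; see [3]. Totik showed that the underlying theorem on zeros is sharp, but his examples are not Fekete points. To our knowledge, it has not been known whether the logarithms are needed for Fekete points, nor how large $\Lambda_n$ can be on a smooth curve. For the related problem for Leja points, see [2].

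We answer these questions. Let $\omega$ be increasing and concave, with $\omega(0)=0$ and
$$\omega(t)\le Ct^\beta\quad(0\le t\le1)\qquad\text{for some }\beta>0 .$$
We may assume $\beta\le1/3$ and $\omega(1)=3$, so that $M_n=n\omega(1/n)\ge3$. We write $\Gamma\in C^{1,\omega}$ if $\Gamma$ is a $C^1$ curve whose unit tangent satisfies $|\tau(z)-\tau(z')|\le C\omega(|z-z'|)$. On every such curve (Theorem 2.6),
$$D_n\le C\,\frac{\log^2M_n}{n},\qquad \Lambda_n\le C(\log n+M_n),\qquad \|P_n\|\le CM_n\operatorname{cap}(\Gamma)^n. \tag{1.1}$$
If $M_n\to\infty$, there is a single curve in $C^{1,\omega}$ on which each inequality can be reversed along a subsequence (Theorem 3.4). In particular, the worst-case orders in the Hölder classes are as follows.

| Class | $D_n$ | $\Lambda_n$ | $\Vert P_n\Vert/\operatorname{cap}(\Gamma)^n$ |
|---|---|---|---|
| $C^{1,1}$ | $n^{-1}$ | $\log n$ | $1$ |
| $C^{1,\alpha}$, $0<\alpha<1$ | $n^{-1}\log^2n$ | $n^{1-\alpha}$ | $n^{1-\alpha}$ |

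The upper bounds rest on the fact that sliding a point by one spacing feels the roughness of $\Gamma$ only to order $\omega(1/n)$. We may therefore deform $1/\omega(1/n)$ points at once, as if the curve were straight. For the lower bounds we add ripples of wavelength about $1/n$, whose crests pin the points. This mechanism is familiar from the Peierls–Nabarro model of crystal dislocations [13]. We also use a quantitative form of the principle that an integer-valued function in $H^{1/2}$ is constant [7], a jump having logarithmic cost [1].

The rest of this section collects standard facts. Section 2 presents two deformations of a Fekete set and derives (1.1). Section 3 constructs the extremal curves, and Section 4 lists remaining questions. Four appendices contain the technical lemmas.

The letters $C,c$ denote positive constants independent of $n$, and $a\asymp b$ means $cb\le a\le Cb$. We write $h=\omega(1/n)$, $M=nh$ and $\epsilon=n^{-\beta/4}$. Note that $h\le Cn^{-\beta}$ and that $\omega(m/n)\le mh$ for $m\ge1$. The distance from $x$ to $\mathbb Z$ is $\langle x\rangle$, and $L\sigma(z)=\int\log|z-\zeta|\,d\sigma(\zeta)$. In all proofs $n$ is large.

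### 1.1 The exterior conformal map

The facts below can be found in [8, 15]. Scale $\Gamma\in C^{1,\omega}$ to have capacity one, and let $\Psi(w)=w+O(1)$ map $\{|w|>1\}$ onto its exterior. Put $\gamma(\theta)=\Psi(e^{i\theta})$. Then $\mu$ is the image of $d\theta/2\pi$ under $\gamma$. The function $g=L\mu$ equals $\log|\Psi^{-1}|$ outside $\Gamma$ and zero elsewhere.

By the Kellogg–Warschawski theorem, $\Psi'$ extends to a non-vanishing $\beta$-Hölder function on $\{|w|\ge1\}$. Hence the level curve $\{g=1/n\}$ is at distance at least $c/n$ from $\Gamma$. A polynomial $q$ of degree at most $n$ satisfies the Bernstein–Walsh inequality $|q|\le\|q\|e^{ng}$. Consequently $\|q'\|\le Cn\|q\|$, and $\|q\|\ge1$ if $q$ is monic.

Define
$$Q(w,w')=\frac{\Psi(w)-\Psi(w')}{w-w'},\qquad B=\log|Q| .$$
We write $B(\theta,\theta')$ when $w=e^{i\theta}$ and $w'=e^{i\theta'}$. Then $\int_0^{2\pi} B(\theta,\theta')\,d\theta'=0$, and
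$$\partial_\theta B=\operatorname{Re}\Big[\frac{iw}{w-w'}\Big(\frac{\Psi'(w)}{Q}-1\Big)\Big],\qquad \partial_\theta\partial_{\theta'}B=\frac{1}{|w-w'|^2}\operatorname{Re}\Big[\frac{\Psi'(w)\Psi'(w')}{Q^2}-1\Big]. \tag{1.2}$$
These derivatives are $O(|w-w'|^{\beta-1})$ and $O(|w-w'|^{\beta-2})$, respectively. The first is integrable, so it too has mean zero in $\theta'$.

### 1.2 The variational identities

Replacing $z_j$ by $z$ multiplies $V$ by $|\ell_j(z)|$. A Fekete set therefore satisfies
$$\|\ell_j\|=1,\qquad \operatorname{Re}\big(\tau(z_j)F_j\big)=0,\qquad\text{where } F_j=\sum_{k\ne j}\frac1{z_j-z_k}. \tag{1.3}$$
If $Y=\{y_k\}$ is any configuration and $Y'=\{y_k+\xi_k\}$, then
$$\log\frac{V(Y')}{V(Y)}=\sum_k\operatorname{Re}\Big(\xi_k\sum_{l\ne k}\frac1{y_k-y_l}\Big)+\sum_{k<l}\rho(t_{kl}), \tag{1.4}$$
where
$$t_{kl}=\frac{\xi_k-\xi_l}{y_k-y_l},\qquad \rho(t)=\log|1+t|-\operatorname{Re}t .$$

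## 2 Deformations of a Fekete set

In this section $\Gamma\in C^{1,\omega}$ has capacity one, and constants may depend on $\Gamma$ and $\omega$. Write $z_k=\gamma(\theta_k)$, with $\theta_k$ increasing and $\theta_{k+n}=\theta_k+2\pi$, and put
$$u_k=\frac{n\theta_k}{2\pi}-k .$$

### 2.1 The spacing of the points

The first lemma is known [6, 12]. We include its short proof.

**Lemma 2.1.** *A Fekete set satisfies $|z_j-z_k|\ge c/n$ for $j\ne k$, and $nD_n\le C\log^2n$.*

*Proof.* The separation follows from $\|\ell_j'\|\le Cn$.

By (1.3), $|P'(z_j)|=\|P/(\cdot-z_j)\|\ge\max(1,c\|P\|)$. The Faber polynomial $q$ of degree $n-1$ is monic, and its Cauchy integral over $\{g=1/n\}$ gives $\|q\|\le Cn$. Since $\sum_jq(z_j)/P'(z_j)=1$, we get $\|P\|\le Cn^2$. Thus $\log|P|-ng\le C\log n$ everywhere.

The partial fraction expansion of $1/P$ gives $|P(z)|\ge\operatorname{dist}(z,\Gamma)/n$. We use this bound on $\{g\le1/n\}$. By the minimum principle it also gives $\log|P|-ng\ge-C\log n$ on $\{g\ge1/n\}$. So the mean of $\big|\log|P|-ng\big|$ over any disk centered on $\Gamma$, with radius in $[1/n,1]$, is at most $C\log n$. Apply Lemma A.1 to $\sum_k\delta_{z_k}-n\mu$. ∎

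**Lemma 2.2.** *A Fekete set satisfies $|u_{k+1}-u_k|\le n^{-\beta/3}$ for all $k$ and all large $n$.*

*Proof.* Put $D=\log^2n$. By (1.3),
$$f_j:=\sum_{m=1}^{n-1}\frac12\cot\frac{\theta_{j+m}-\theta_j}{2}=\sum_{k\ne j}\partial_\theta B(\theta_j,\theta_k).$$
Subtract $\frac n{2\pi}\int\partial_\theta B(\theta_j,\theta')\,d\theta'=0$ from the right-hand side. On $|\theta'-\theta_j|\le D/n$, the sum and the integral are both $O(n^{1-\beta}D^\beta)$, by separation. On the rest of the circle we integrate by parts and use Lemma 2.1, which gives $O(D(D/n)^{\beta-1})$. Hence $|f_j|\le Cn^{1-\beta}D$.

Let $s_k=\theta_{k+1}-\theta_k$. The mean value theorem gives
$$f_{j+1}-f_j=\sum_{m=1}^{n-1}b_m(s_j-s_{j+m}),\qquad b_m\ge(\theta_{j+m+1}-\theta_j)^{-2}.$$
If $s_j$ is the largest or the smallest gap, all terms have the same sign. Keep those with $m\le N=\lfloor n^{\beta/2}\rfloor$. By Lemma 2.1 they have $b_m\ge c(n/N)^2$, and $\sum_{m\le N}s_{j+m}=2\pi N/n+O(D/n)$. Therefore
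$$|ns_j-2\pi|\le CD/N+CNn^{-\beta}D\le Cn^{-\beta/2}D .\qquad∎$$

### 2.2 Regular configurations

Call a configuration *regular* if $|u_{k+1}-u_k|\le\epsilon$ for all $k$. For real $x$, define $\theta_x$ by linear interpolation, and put
$$z_x=\gamma(\theta_x),\qquad d_x=\frac{2\pi}n\gamma'(\theta_x),\qquad e(m)=\epsilon+(m/n)^\beta .$$
For a regular configuration and $0<|x-x'|\le3n/4$,
$$\frac{z_{a+x}-z_{a+x'}}{(x-x')\,d_a}=1+O\big(e(|x|+|x'|)\big), \tag{2.1}$$
and the left-hand side is bounded away from zero. Since $\sum_{m\le n}e(m)/m\le C$, pairing the terms $j\pm m$ in $F_j$ gives $|F_j|\le Cn$.

A chord of length $O(1/n)$ starting at $z_j$ differs from a real multiple of $\tau(z_j)$ by $O(h/n)$. So, for a Fekete set, (1.3) implies
$$|\operatorname{Re}(\xi F_j)|\le Ch\qquad\text{if } z_j+\xi\in\Gamma,\quad |\xi|\le C/n. \tag{2.2}$$

Let $\nu$ be the image of Lebesgue measure on $[0,n]$ under $x\mapsto z_x$, and put
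$$v=L(\nu-n\mu).$$
This function is continuous on the Riemann sphere and harmonic off $\Gamma$, and $\int v\,d\mu=0$. It describes the envelope of $P$. The following is proved in Appendix B.

**Lemma 2.3.** *For every regular configuration, every $j$, and $z=z_x$ with $|x-j|\le1$,*
$$v(z)=\log\frac{|P'(z_j)\gamma'(\theta_j)|}{n}+O(\epsilon\log n),\qquad |P(z)|\asymp n\operatorname{dist}(z,Z)\,e^{v(z)} .$$

### 2.3 The first deformation

We move one point to a distant gap, and then spread both the vacancy and the insertion over $W$ neighbors.

**Proposition 2.4.** *For a Fekete set and $z\in\Gamma$,*
$$|\ell_j(z)|\le C\Big(\frac1{1+n|z-z_j|}+h\Big).$$

*Proof.* Since $|\ell_j|\le1$, we may suppose that $n|z-z_j|$ is large. By Lemma 2.3 it is then enough to take $z=z_a$ with $a\in\mathbb Z+\frac12$. Put
$$W=\min\{1/h,\ n|z_a-z_j|/C_1\},$$
where $C_1$ is a large constant. We may suppose that $W$ is large, and must show that $|\ell_j(z_a)|\le C/W$.

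Let $Y=(Z\setminus\{z_j\})\cup\{z_a\}$. Its two *windows* consist of the points $z_{a+x}$ and $z_{j+x}$ of $Y$ with $|x|\le2W$. We choose $C_1$ so that the windows are far apart and $e(4W)$ is small. Put
$$\lambda(x)=\tfrac12\operatorname{sign}(x)\,(1-|x|/W)_+ .$$
Slide $z_{a+x}$ along $\Gamma$ by the signed arclength $|d_a|\lambda(x)$, and $z_{j+x}$ by $-|d_j|\lambda(x)$. The point $z_a$ stays fixed. Call the result $Y'$.

The tangents at points with labels $x,x'$ in one window differ by $O(h|x-x'|)$. Hence (2.1) gives
$$t_{xx'}=\pm\frac{\lambda(x)-\lambda(x')}{x-x'}\big(1+O(e(|x|+|x'|))\big)+O(h), \tag{2.3}$$
with the plus sign in the window at $a$. The same formula holds with $x'=0$ at either center.

The first sum in (1.4) is the sum, over the moved points, of
$$\operatorname{Re}\,\xi_k\Big(F_k+\frac1{z_k-z_a}-\frac1{z_k-z_j}\Big).$$
The terms with $F_k$ total $O(hW)=O(1)$, by (2.2). The interaction of each window with the other center is $O(1)$. By (2.3), its interaction with its own center is $\sum_{x\ne0}\lambda(x)/x+O(1)=\log W+O(1)$. So the first sum is $2\log W+O(1)$.

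In the second sum all $t$ are bounded and satisfy $|1+t|\ge1/4$, so $\rho(t)=-\frac12\operatorname{Re}t^2+O(|t|^3)$. There are four kinds of pairs with $t\neq0$.

1. Both points lie on the same side of one center. Then $t=O(1/W)$, and the total is $O(1)$.
2. One point is $z_a$ and the other is in its window. Then $t=O(1/|x|)$, and the total is $O(1)$.
3. One point is moved and the other lies outside its window, at cyclic index distance $m\ge W$. Then $t=O(1/m)$, and the total is $O(1)$.
4. The points lie on opposite sides of one center. With $m=|x|+|x'|$ we have $t=\pm m^{-1}(1+O(e(m)))+O(1/W)$. In each window there are $m+O(1)$ such pairs if $m\le2W$, and $O(m)$ if $2W<m\le4W$. Each window therefore contributes $-\frac12\log W+O(1)$.

Thus $V(Y')\ge cW\,V(Y)=cW|\ell_j(z_a)|\,V(Z)$. Since $V(Y')\le V(Z)$, the claim follows. ∎

### 2.4 The second deformation

For the discrepancy we also need the envelope to be continuous below the scale $1/M$. This comes from shifting a block of points by one index.

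**Proposition 2.5.** *For a Fekete set and $1\le N\le\min(1/h,n/4)$,*
$$\Big|\log\frac{|P'(z_j)|}{|P'(z_{j+N})|}\Big|\le C\big(hN+(N/n)^\beta+\epsilon\log n\big).$$

*Proof.* Take $j=0$ and $Y=Z\setminus\{z_0\}$, and move $z_k$ to $z_{k-1}$ for $1\le k\le N$. Then $Y'=Z\setminus\{z_N\}$, so $V(Y')/V(Y)=|P'(z_0)/P'(z_N)|$.

By (2.1) and (2.2), the first sum in (1.4) is
$$O(hN)+\sum_{k=1}^N\frac{1+O(e(k))}{k}.$$

For two moved points $z_k,z_l$ we have $t=O(\epsilon)$. Each of $\xi_k$, $\xi_l$ and $z_k-z_l$ makes an angle $O(h|k-l|)$ with the tangent line at $z_k$, so $\operatorname{Im}t=O(h)$. Since $\rho(t)\le C(\operatorname{Im}t)^2$ for small $t$, these pairs contribute at most $C(hN)^2$.

For a moved point $z_k$ and a fixed point $z_l$, $|l|\le n/2$, we have $t=(1+O(e(|l-k|)))/(l-k)$. Here $l-k\ne-1$. Replace $t$ by $1/(l-k)$, and extend the sum to all integers $l\notin[0,N]$. The error is at most
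$$C\sum_{m\le n}\frac{\min(m,N)\,e(m)}{m^2}+\frac{CN}n\le C\big((N/n)^\beta+\epsilon\log n\big).$$

With $H_m=\sum_{r\le m}1/r$, telescoping gives
$$\frac1k+\sum_{l\notin[0,N]}\rho\Big(\frac1{l-k}\Big)=\log\frac{k}{N+1-k}+H_{N-k}-H_{k-1}.$$
This sums to zero over $1\le k\le N$. We have proved the upper bound for the logarithm. Reversing the orientation gives the lower bound. ∎

### 2.5 Global estimates

**Theorem 2.6.** *Let $\Gamma\in C^{1,\omega}$. For $n\ge2$, every Fekete set satisfies*
$$D_n\le C\,\frac{\log^2M_n}{n},\qquad c\log n\le\Lambda_n\le C(\log n+M_n),\qquad \|P_n\|\le CM_n\operatorname{cap}(\Gamma)^n .$$

*Proof.* The upper bound for $\Lambda_n$ follows by summing Proposition 2.4 over $j$. Lemma 2.3 and Proposition 2.5 give $|\ell_N(z_{1/2})|\ge c/N$ for $1\le N\le\min(1/h,n/4)$. Since $1/h\ge cn^\beta$, the lower bound follows.

Proposition 2.4 also gives $\|P\|\le CM|P'(z_j)|/n$ for every $j$. By Lemma 2.3, the oscillation of $v$ on $\Gamma$ is at most $\log M+C$. As $\int v\,d\mu=0$, we obtain
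$$|v|\le\log M+C, \tag{2.4}$$
first on $\Gamma$ and then everywhere. In particular $\|P\|\le CM$.

Next we claim that, for $z\in\Gamma$ and $z'\in\mathbb C$,
$$|v(z')-v(z)|\le C(M|z'-z|)^\beta\log M+C\epsilon\log n. \tag{2.5}$$
For $z'\in\Gamma$, this follows from Lemma 2.3 and Proposition 2.5 if $M|z'-z|\le c$, and from (2.4) otherwise. For $z'\notin\Gamma$, integrate against harmonic measure at $z'$. By Beurling's estimate [8], the part of $\Gamma$ at distance more than $r$ from $z$ has harmonic measure at most $C(|z'-z|/r)^{1/2}$. Since $\beta<1/2$, (2.5) follows.

Apply Lemma A.1 to $\nu-n\mu$. We use (2.4) for the $O(\log M)$ dyadic radii above $1/M$, and (2.5) for those below. This gives $|\nu(I)-n\mu(I)|\le C\log^2M$ for every arc $I$. Finally, $|\nu(I)-\#(Z\cap I)|\le1$. ∎

## 3 Optimality of the estimates

The sequence $M_n$ is non-decreasing. In this section we assume that $M_n\to\infty$.

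### 3.1 Construction of the curve

The curve will be
$$\Gamma=\Big\{\exp\Big(i\phi+\sum_{s\ge1}\eta_s(\phi)\Big):\ \phi\in\mathbb R\Big\},$$
with real-analytic periodic $\eta_s$ chosen inductively. At stage $s$, let $\Gamma_*$ be the analytic curve defined by $\eta_1+\dots+\eta_{s-1}$. Denote its exterior map, equilibrium measure and capacity by $\Psi_*$, $\mu_*$ and $\mathfrak c$. We maintain the condition
$$\max_{|w|=1}\Big(\Big|\frac{\Psi_*'(w)}{\mathfrak c}-1\Big|+\Big|\frac{\Psi_*(w)}{\mathfrak c\,w}-1\Big|\Big)<a_0, \tag{3.1}$$
where $a_0$ is a small absolute constant. Define $\theta(\phi)$ by $\arg\Psi_*(e^{i\theta(\phi)})=\phi$. For a large integer $n=n_s$, put
$$\eta_s(\phi)=-\frac hn\sin^2\big(\pi S(\theta(\phi))\big).$$
The phase $S$ alternates between two types:
$$S(\theta)=\frac{(n+1)\theta}{2\pi}\quad(s\text{ odd}),\qquad S(\theta)=\frac{n\theta}{2\pi}-U(\theta)\quad(s\text{ even}).$$
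Here
$$U(\theta)=\kappa\log M\sum_{m=1}^R\frac{\cos m\theta}{m},\qquad R=\lfloor M^{1/8}\rfloor,$$
and $\kappa>0$ is a small constant that depends only on $\omega$.

For large $n$ we have $|\eta_s'|\le Ch$ and $|\eta_s''|\le CM$, with an absolute constant $C$. So $\eta_s\to0$ in $C^{1,\beta/2}$ as $n\to\infty$. The Hölder bound in the Kellogg–Warschawski theorem is uniform over curves with bounded $C^{1,\beta/2}$ and chord-arc constants [18]. By the Carathéodory and Arzelà–Ascoli theorems, the exterior map of the new curve tends to $\Psi_*$ in $C^1$ on the circle. Hence (3.1) persists when $n_s$ is large.

We also require that $n_s\ge n_{s-1}^{10}$, that $h\le1$ is at least halved at each stage, and that $M$ is at least doubled. For $1/n_{s+1}<t\le1/n_s$, the modulus of continuity of $\sum\eta_s'$ at $t$ is then at most
$$C\big(M_{n_s}t+\omega(1/n_{s+1})\big)\le C\omega(t).$$
Thus $\Gamma\in C^{1,\omega}$.

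We now fix a stage and dilate so that $\mathfrak c=1$. Constants that depend on $\Gamma_*$ are written $C_*$, while $C,c$ do not depend on $s$. The symbol $o(1)$ refers to $n\to\infty$ with $\Gamma_*$ fixed, uniformly in the later choices. We take $n_s$ so large that the finitely many such terms below are small and that $C_*\le\log M$.

**Lemma 3.1.** *Every point of $\Gamma$ has the form $\Psi_*(e^{i\theta-y})$ with*
$$c\,\frac hn\langle S(\theta)\rangle^2-n^{-5}\le y\le C\,\frac hn\langle S(\theta)\rangle^2+n^{-5}, \tag{3.2}$$
*and every $\theta$ occurs. Moreover $\operatorname{cap}(\Gamma)^n\asymp1$.*

*Write a Fekete set of $\Gamma$ as $z_k=\Psi_*(e^{i\theta_k-y_k})$, and put $u_k=n\theta_k/2\pi-k$. If $s$ is large, then $|u_{k+1}-u_k|\le\epsilon$ and*
$$|u_l-u_k|\le nD_n+C. \tag{3.3}$$

*Proof.* A point of $\Gamma$ equals $\Psi_*(e^{i\theta^0})e^{-y^0}$, where $y^0=\frac hn\sin^2(\pi S(\theta^0))+O(n^{-10})$. The map $\Psi_*$ extends conformally across the circle, and $w\Psi_*'/\Psi_*$ is close to $1$ there. So the point equals $\Psi_*(e^{i\theta-y})$ with
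$$|y-y^0|+|\theta-\theta^0|\le|y^0|/2 .$$
Since $|S'|\le n$, we get $|S(\theta)-S(\theta^0)|\le Ch\langle S(\theta^0)\rangle^2+n^{-9}$. This gives (3.2), with absolute constants. By continuity, $\theta$ takes every value.

The two curves are within $Ch/n$ of each other, so their Green functions differ by at most $Ch/n$, by the maximum principle. This proves the claim about the capacity. Lemma A.1, applied to $n(\mu-\mu_*)$, shows that this measure gives every sector with vertex $0$ a mass $O(1+h\log n)=O(1)$. This proves (3.3).

Lemma 2.2 on $\Gamma$ shows that $|z_{l+1}-z_l|/|z_{k+1}-z_k|=1+O(n^{-\beta/3})$ for $|l-k|\le\sqrt n$. Because $\Psi_*$ is analytic and $y_k=O(h/n)$, the same holds for the ratios of the gaps $\theta_{k+1}-\theta_k$. By (3.3) and Lemma 2.1, the mean of $\lfloor\sqrt n\rfloor$ consecutive gaps is $\frac{2\pi}n(1+O(n^{-1/2}\log^2n))$. Hence $|u_{k+1}-u_k|\le Cn^{-\beta/3}\le\epsilon$. ∎

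### 3.2 The energy on the rippled curve

From now on $\theta_k$, $u_k$, $B$ and the word *regular* refer to $\Psi_*$. Let $u$ be the periodic piecewise linear function with $u(\theta_k)=u_k$. Define
$$\mathcal H=n\log n-\sum_{j\ne k}\log|e^{i\theta_j}-e^{i\theta_k}|,\qquad \delta=\frac1n\sum_k\langle S(\theta_k)\rangle^2,$$
$$b(\theta)=\int_0^{2\pi}B(\theta,\theta')u'(\theta')\,d\theta',\qquad \mathcal G=\int_0^{2\pi}\big(b(\theta)+B(\theta,\theta)\big)u'(\theta)\,d\theta,$$
$$\mathcal D(u)=\int_0^\pi\!\!\int_0^{2\pi}\frac{(u(\theta+t)-u(\theta))^2}{t^2}\,d\theta\,dt .$$
For periodic $u$ we have $\mathcal D(u)\asymp\sum_m|m||\hat u_m|^2$. The next lemma is proved in Appendix C.

**Lemma 3.2.** *For every regular configuration $Z$ on $\Gamma$,*
$$n\log n-2\log V(Z)=\mathcal H-\mathcal G+\mathcal P+o(1),\qquad \mathcal P\asymp M\delta. \tag{3.4}$$
*Moreover,*
$$\mathcal H=\frac{1+O(\epsilon)}2\sum_{m=1}^{n-1}\frac{\pi^2}{n^2\sin^2(\pi m/n)}\sum_{k=1}^n(u_{k+m}-u_k)^2\asymp\mathcal D(u), \tag{3.5}$$
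$$|\mathcal G|\le\tfrac12\mathcal H+C_* . \tag{3.6}$$
*With $p(w)=\prod_k(w-e^{i\theta_k})$,*
$$\log|P'(z_j)|=\log|p'(e^{i\theta_j})|-b(\theta_j)+O(1). \tag{3.7}$$
*The implied constants are absolute.*

Put $\psi(\theta)=u(\theta)+S(\theta)-n\theta/2\pi$, so that $\psi(\theta_k)=S(\theta_k)-k$. Consecutive values $\psi(\theta_k)$ differ by less than $1/4$. On an interval $[x,x']$ of length less than $1/4$ we have $\langle\cdot\rangle\le2\max(\langle x\rangle,\langle x'\rangle)$. Therefore
$$\int_0^{2\pi}\langle\psi\rangle^2\,d\theta\le C\delta+Cn^{-4}\|S''\|_\infty^2. \tag{3.8}$$
The last term is zero for odd $s$ and $O(n^{-3})$ for even $s$. So the term $\mathcal P$ forces $\psi$ to be nearly integer-valued. Such functions are rigid in the following sense, proved in Appendix D.

**Lemma 3.3.** *Let $\psi$ be Lipschitz, with $\psi(\theta+2\pi)-\psi(\theta)$ a fixed integer, and suppose $\int_0^{2\pi}\langle\psi\rangle^2\le M^{-2/3}$. Then, for every smooth periodic $\chi$,*
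$$\Big|\int_0^{2\pi}\chi\psi'\Big|\le C\Big(1+\frac{\mathcal D(\psi)}{\log M}\Big)\|\chi\|_\infty+M^{-1/8}\mathcal D(\psi)^{1/2}\|\chi'\|_{L^2(0,2\pi)} .$$

### 3.3 Odd stages: a pinned vacancy

Here there are $n+1$ crests for $n$ points. We first construct a competitor. Let $W=\lceil1/h\rceil$, put $r_k=\min(k/W,1)$ for $0\le k\le n$, and extend by $r_{k+n}=r_k+1$. Take
$$\theta_k=\frac{2\pi(k+r_k)}{n+1},\qquad\text{so that}\quad u_k=\frac n{n+1}\Big(r_k-\frac kn\Big).$$
This configuration is regular and has $\delta\le1/M$. Also $\int|u'|\le2$, and $|B|\le C$ by (3.1), so $|\mathcal G|\le C$.

For $m\le n/2$, the numbers $r_{k+m}-r_k$ lie in $[0,\min(1,m/W)]$ and sum to $m$. Hence $\sum_k(u_{k+m}-u_k)^2\le m\min(1,m/W)$. The coefficient in (3.5) is $m^{-2}+O(n^{-2})$ in this range, so $\mathcal H\le\log M+C$. By (3.4), every Fekete set satisfies
$$\mathcal H-\mathcal G+cM\delta\le\log M+C. \tag{3.9}$$

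By (3.5) and (3.6), $\mathcal D(u)+M\delta\le C\log M$. Lemma 3.3, applied to $\psi=u+\theta/2\pi$, now gives
$$\Big|\int\chi u'\Big|\le C\|\chi\|_\infty+o(1)\|\chi'\|_{L^2}.$$
Taking $\chi=B(\theta,\cdot)$ and $\chi=\partial_\theta B(\theta,\cdot)$ shows that $|b|\le C$ and $|b'|\le C_*$. Taking $\chi(\theta)=b(\theta)+B(\theta,\theta)$ then shows that $|\mathcal G|\le C$. So (3.9) and (3.7) become
$$\mathcal H+cM\delta\le\log M+C,\qquad |P'(z_j)|\asymp|p'(e^{i\theta_j})|. \tag{3.10}$$

We next bound $\mathcal H$ from below. In the rest of this subsection, integrals and norms on the circle use $d\theta/2\pi$. Let $X$ be the matrix with entries $e^{im\theta_k}$, $1\le k\le n$, $0\le m\le n$. Up to sign, its maximal minors are the Vandermonde determinant times the coefficients of $p$. The Cauchy–Binet formula and Hadamard's inequality give
$$n^ne^{-\mathcal H}\|p\|_2^2=\det XX^*\le(n+1)^n,\qquad\text{so}\quad \mathcal H\ge\log\|p\|_2^2-1. \tag{3.11}$$

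Define, in the closed unit disk,
$$f(w)=\exp\Big(2\pi i\sum_{m\ge1}\hat u_mw^m\Big).$$
On the circle, $\log|f|$ is the potential of $-u'(\theta)\,d\theta$. This is the function $v$ of Section 2.2 for the points $e^{i\theta_k}$. So Lemma 2.3, applied on the unit circle, gives
$$\|p\|_2\asymp\|f\|_2,\qquad \max_j|p'(e^{i\theta_j})|\asymp n\|f\|_\infty .$$

On the circle we also have
$$E:=e^{2\pi i\psi}=e^{2\pi i\hat u_0}\,wf/\bar f,$$
and $\|1-E\|_2^2\le C\delta$ by (3.8). Since $f(0)=1$, while $wf$ and $wf^2$ have mean zero,
$$1=\int\bar f\,(1-E),\qquad \|f\|_2^2=\int|f|^2\operatorname{Re}(1-E)=\frac12\int|f|^2|1-E|^2 .$$
The first identity gives $\|f\|_2^2\ge c/\delta$. The second then gives $\|f\|_\infty\ge c/\delta$.

By (3.11), $\mathcal H\ge\log(1/\delta)-C$. Inserting this into (3.10) gives $cM\delta-\log(M\delta)\le C$, so $\delta\le C/M$. Hence $\max_j|P'(z_j)|\ge cnM$, and Bernstein's inequality on $\Gamma$ gives $\|P\|\ge cM$.

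Finally, $\sum_j1/|p'(e^{i\theta_j})|\ge1$, because $\sum_je^{i(n-1)\theta_j}/p'(e^{i\theta_j})=1$. Using (3.10) and Lemma 3.1, we conclude that
$$\|P\|\ge cM\operatorname{cap}(\Gamma)^n,\qquad \Lambda_n\ge\frac{\|P\|}{\operatorname{diam}\Gamma}\sum_j\frac1{|P'(z_j)|}\ge cM. \tag{3.12}$$

### 3.4 Even stages: a pinned logarithmic profile

Here there are exactly $n$ crests, displaced by $U$. As a competitor take the solutions of $S(\theta_k)=k$. This configuration is regular and has $\delta=0$. Its function $u$ is the linear interpolant of $U$, so $\|u'-U'\|_\infty\le C\|U''\|_\infty/n=o(1)$. Also
$$\mathcal D(U)\le C\kappa^2\log^3M .$$
By (3.4)–(3.6), every Fekete set therefore satisfies
$$\mathcal D(u)+M\delta\le C\kappa^2\log^3M,$$
with $C$ independent of $\kappa$. The same bound holds for $\mathcal D(\psi)$, where now $\psi=u-U$.

Apply Lemma 3.3 with
$$\chi(\theta)=\sum_{m=1}^R\Big(1-\frac mR\Big)\frac{\sin m\theta}{m}.$$
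Since $1+2\chi'$ is the Fejér kernel, we have $\int_0^{2\pi}|\chi'|\le2\pi$, $\|\chi\|_\infty\le2\pi$ and $\|\chi'\|_{L^2}\le C\sqrt R$. Thus
$$\Big|\int_0^{2\pi}\chi\psi'\Big|\le C\kappa^2\log^2M+C .$$
On the other hand,
$$\Big|\int_0^{2\pi}\chi U'\Big|\ge\pi\kappa\log M\,(\log R-1)\ge\frac\kappa3\log^2M .$$
Fix $\kappa$ so small that $C\kappa\le1/6$. Then $\big|\int\chi'u\big|=\big|\int\chi u'\big|\ge c\log^2M$. As $\chi'$ has mean zero and bounded $L^1$ norm, $\max u-\min u\ge c\log^2M$. By (3.3),
$$nD_n\ge c\log^2M. \tag{3.13}$$

We have arrived at our second main result.

**Theorem 3.4.** *Suppose $M_n\to\infty$. There are a curve $\Gamma\in C^{1,\omega}$, a constant $c>0$, and infinite sets $\mathcal N_1,\mathcal N_2\subset\mathbb N$ such that every Fekete set of $\Gamma$ satisfies*
$$\Lambda_n\ge c(\log n+M_n),\qquad \|P_n\|\ge cM_n\operatorname{cap}(\Gamma)^n\qquad(n\in\mathcal N_1),$$
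$$D_n\ge c\,\frac{\log^2M_n}{n}\qquad(n\in\mathcal N_2).$$
*Both sets can be chosen inside any prescribed infinite subset of $\mathbb N$.*

*Proof.* Take the $n_s$ with $s$ large and odd, respectively even, and combine (3.12), (3.13) and the lower bound in Theorem 2.6. The construction only requires each $n_s$ to be sufficiently large. ∎

Theorems 2.6 and 3.4 identify two thresholds. Each of the bounds $D_n=O(1/n)$ and $\|P_n\|=O(\operatorname{cap}(\Gamma)^n)$ holds throughout $C^{1,\omega}$ if and only if $\omega(t)=O(t)$. The bound $\Lambda_n=O(\log n)$ holds throughout $C^{1,\omega}$ if and only if $\omega(t)=O(t\log(1/t))$.

## 4 Conclusions and outlook

The growth in Theorem 3.4 comes from the extremal property itself. The Fejér points $\gamma(2\pi k/n)$ have $v=0$, so Lemma 2.3 gives them a Lebesgue constant $O(\log n)$ on all the curves considered here. Maximizing the Vandermonde determinant can thus make interpolation worse by a power of $n$. In particular, no bound $\Lambda_n=O(n^b)$ with $b<1$ holds for Fekete points on all smooth curves.

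We have not treated moduli of continuity that are not dominated by a power, because Lemma 2.2 uses that assumption. Our lower bounds hold along sparse subsequences. It would be interesting to know how dense the set of such degrees can be on a fixed curve.

## A Counting with potentials

**Lemma A.1.** *Let $\sigma$ be a real measure, supported within $1/n$ of $\Gamma$, whose total variation on each disk of radius $1/n$ is bounded by a constant. Put*
$$\Omega(r)=\sup_{z\in\Gamma}\ \inf_{a\in\mathbb R}\ r^{-2}\int_{|\zeta-z|<r}|L\sigma(\zeta)-a|\,dA(\zeta).$$
*Let $I$ be a subarc and $J$ a Borel set. Suppose that the points of $\operatorname{supp}\sigma$ in $J$ lie within $1/n$ of $I$, and the others within $1/n$ of $\Gamma\setminus I$. Then*
$$|\sigma(J)|\le C+C\sum_{1/n\le2^{-l}\le1}\Omega(2^{-l}).$$

*Proof.* Let $d(z)$ be the distance from $z$ to the endpoints of $I$. Cover $\{z\in\Gamma:d(z)\ge C_1/n\}$ by disks with centers $\zeta_i\in\Gamma$ and radii $r_i/4$, where $r_i\in[8/n,1]$ is dyadic and comparable to $d(\zeta_i)$. Since $\Gamma$ is chord-arc, we can arrange that each radius occurs boundedly often, and that the disk of radius $2r_i$ about $\zeta_i$ meets only one of $I$ and $\Gamma\setminus I$.

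Take a Whitney partition of unity $\chi_i$, supported in the disks of radii $r_i$ and summing to one on those of radii $r_i/2$, with $|\Delta\chi_i|\le Cr_i^{-2}$. On $\operatorname{supp}\sigma$, the sum of the $\chi_i$ with $\zeta_i\in I$ equals the indicator of $J$, except within $C/n$ of the endpoints. For every constant $a$,
$$\int\chi_i\,d\sigma=\frac1{2\pi}\int(L\sigma-a)\,\Delta\chi_i\,dA .$$
So $\big|\int\chi_i\,d\sigma\big|\le C\Omega(r_i)$, and we sum over $i$. ∎

## B Proof of Lemma 2.3

Take $j=0$, and consider the $n$-periodic function
$$q(x)=\log\frac{|z_x-z_0|}{2|\sin(\pi x/n)|}.$$
Then
$$v(z_0)=\int_0^nq(x)\,dx,\qquad \log\frac{|P'(z_0)|}{n}=\sum_{k=1}^{n-1}q(k),$$
and $q(x)=\log|\gamma'(\theta_0)|+O(\epsilon)$ for $0<|x|\le1$. So, for $z=z_0$, it remains to bound the error of the trapezoidal rule on the other unit intervals.

On such an interval, at distance $m\ge1$ from $n\mathbb Z$, the error is at most the oscillation of
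$$q'(x)=\operatorname{Re}\frac{dz_x/dx}{z_x-z_0}-\frac\pi n\cot\frac{\pi x}n .$$
Freezing the numerator changes this by $O(n^{-\beta}/m)$. By (2.1), the resulting function has derivative $O(e(m)/m^2)$. These errors sum to $O(\epsilon)$.

Since $|\nu-n\mu|\le C\epsilon n\mu$, for $|z-z_0|\le C/n$ we have
$$|v(z)-v(z_0)|\le C\epsilon n\int\Big|\log\Big|\frac{z-\zeta}{z_0-\zeta}\Big|\Big|\,d\mu(\zeta)\le C\epsilon\log n .$$
This proves the first claim. For $z=z_x$ with $|x|\le1/2$,
$$\log|\ell_0(z)|=\operatorname{Re}\big((z-z_0)F_0\big)+\sum_{k=1}^{n-1}\rho\Big(\frac{z-z_0}{z_0-z_k}\Big)=O(1).$$
Thus $|P(z)|\asymp|z-z_0||P'(z_0)|$, which gives the second claim. ∎

## C Proof of Lemma 3.2

### C.1 The circular part

For $0<|m|\le n/2$ and $\Delta=u_{k+m}-u_k$ we have $|\Delta|\le\epsilon|m|$. Taylor's formula gives
$$\log\Big|2\sin\frac{\pi(m+\Delta)}n\Big|=\log\Big|2\sin\frac{\pi m}n\Big|+\frac{\pi\Delta}n\cot\frac{\pi m}n-\frac{\pi^2\Delta^2(1+O(\epsilon))}{2n^2\sin^2(\pi m/n)} .$$
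The linear terms sum to zero over $k$. This proves the equality in (3.5).

To compare with $\mathcal D(u)$, split the double integral into products of two gaps, and put $\Sigma=\sum_k(u_{k+1}-u_k)^2$. Equal and adjacent gaps contribute an amount comparable to $\Sigma$, as does the term $m=1$ of the sum. On the other products,
$$u(\theta)-u(\theta')=u_j-u_k+O\big(|u_{j+1}-u_j|+|u_{k+1}-u_k|\big).$$
The weight is comparable to the inverse square of the cyclic distance between $j$ and $k$, so these errors contribute $O(\Sigma)$. Hence $\mathcal H\asymp\mathcal D(u)$.

### C.2 The radial displacements

Put $w_k=e^{i\theta_k-y_k}$. Then $\log|z_j-z_k|=\log|w_j-w_k|+B(w_j,w_k)$, and
$$|w_j-w_k|^2=4e^{-y_j-y_k}\Big(\sin^2\frac{\theta_j-\theta_k}2+\sinh^2\frac{y_j-y_k}2\Big). \tag{C.1}$$
It follows that
$$\sum_{j\ne k}\log|w_j-w_k|=n\log n-\mathcal H-(n-1)\sum_ky_k+O\Big(n^2\sum_ky_k^2\Big).$$
The last term is $O(hn\sum|y_k|)$.

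For $w$ near the circle, $B(w,\cdot)$ is harmonic outside a smaller circle and vanishes at infinity. So $B(w,\cdot)$ and $\nabla_wB(w,\cdot)$ have mean zero on the unit circle. The sum of $\nabla_wB(w,\cdot)$ over a regular configuration, displaced radially by $O(h/n)$, is therefore $o(n)$. Consequently, replacing every $w_k$ by $e^{i\theta_k}$ changes $\sum_{j\ne k}B(w_j,w_k)$ by $o(n)\sum|y_k|$. With (3.2), this gives
$$n\log n-2\log V=\mathcal H-\sum_{j\ne k}B(\theta_j,\theta_k)+\mathcal P+o(1),\qquad\mathcal P\asymp M\delta .$$

### C.3 The analytic part

The measure $(n/2\pi-u')\,d\theta$ is uniform, with mass one, on each gap. So the trapezoidal rule gives, for smooth periodic $\chi$,
$$\sum_k\chi(\theta_k)=\frac n{2\pi}\int\chi-\int\chi u'+O(\|\chi''\|_\infty/n).$$
In particular,
$$\sum_kB(\theta,\theta_k)=-b(\theta)+O(C_*/n). \tag{C.2}$$
Apply the rule again to the left-hand side of (C.2), which has mean zero and second derivative $O(C_*\epsilon n)$. Apply it also to $B(\theta,\theta)=\log|\Psi_*'(e^{i\theta})|$, which has mean zero. Since $\int|u'|\le\epsilon n$, we obtain
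$$\sum_{j\ne k}B(\theta_j,\theta_k)=\mathcal G+O(C_*\epsilon).$$
This proves (3.4). Formula (3.7) follows from (C.1), (C.2) and $y_k=O(h/n)$.

Finally, integration by parts gives
$$\int bu'=-\frac12\iint\partial_\theta\partial_{\theta'}B\,\big(u(\theta)-u(\theta')\big)^2\,d\theta\,d\theta' .$$
By (1.2) and (3.1), this is at most $Ca_0\mathcal D(u)$ in modulus. Also $\big|\int B(\theta,\theta)u'\big|\le C_*\mathcal D(u)^{1/2}$. For small $a_0$, (3.6) follows. ∎

## D Proof of Lemma 3.3

Put $\Delta_t\psi=\psi(\cdot+t)-\psi$, and take norms on $[0,2\pi]$. The interval $[M^{-1/3},M^{-1/4}]$ has $dt/t$-measure $\frac1{12}\log M$. So it contains a $t$ with
$$\|\Delta_t\psi\|_2^2\le\frac{12\,t\,\mathcal D(\psi)}{\log M}.$$
For real $x,x'$ we have
$$|x-x'|\le2|x-x'|^2+\langle x\rangle+\langle x'\rangle .$$
Indeed, this is clear if $|x-x'|\ge1/2$, and otherwise $|x-x'|=\langle x-x'\rangle$.

Let $\psi_t=t^{-1}\int_0^t\psi(\cdot+r)\,dr$. Then
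$$\|\psi_t'\|_1=\frac{\|\Delta_t\psi\|_1}{t}\le\frac{24\,\mathcal D(\psi)}{\log M}+\frac{CM^{-1/3}}{t}\le C\Big(1+\frac{\mathcal D(\psi)}{\log M}\Big).$$
The function $\psi-\psi_t$ is periodic, and
$$\|\psi-\psi_t\|_2^2\le t^{-1}\int_0^t\|\Delta_r\psi\|_2^2\,dr\le t\,\mathcal D(\psi)\le M^{-1/4}\mathcal D(\psi).$$
The lemma follows from $\int\chi\psi'=\int\chi\psi_t'-\int\chi'(\psi-\psi_t)$. ∎
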